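\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main}{Main theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\sub}{\subseteq}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\mm}{\mathfrak m}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\claim}[1]{\medskip\noindent\textbf{Claim #1.}}
\newcommand{\pf}{\smallskip\noindent\emph{Proof.} }
\newcommand{\epf}{~$\square$\medskip}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Definably compact topologies of arbitrary dimension]{Definably Compact Topologies of Arbitrary Dimension in O-minimal Structures}
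\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the definably compact Hausdorff topological spaces, of any dimension, which are definable in an o-minimal expansion of a real closed field. Each of them is an inverse limit of polyhedra, is a definable family of functions under pointwise convergence, and, if infinite, maps onto a polyhedron with fibers of smaller dimension. The main step is a construction of continuous definable functions, which gives definable forms of Urysohn's lemma and of the Tietze extension theorem. As applications, we answer Fremlin's question on perfectly normal compacta for definable spaces of every dimension, and we prove that a locally definably compact Hausdorff space is affine if and only if each of its definable subsets has finitely many definably connected components.
\end{abstract}

\maketitle

\section{Introduction}

This article determines the structure of definably compact Hausdorff topologies, in every dimension, over an o-minimal field.

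A topology on a definable set $X\sub M^n$ is called definable if the instances of one formula form a basis for it. It need not be related in any way to the affine topology, which $X$ inherits from $M^n$. The split interval, the lexicographic square, the Alexandrov double circle and their products are all definable, definably compact and Hausdorff. None of them is \emph{affine}, that is, definably homeomorphic to a definable set with the affine topology. Our main theorem says that all such spaces are nevertheless built from affine ones. By a \emph{polyhedron} we mean a closed and bounded definable subset of some $M^l$; the triangulation theorem justifies the name.

\begin{main}
Let $\cM$ be an o-minimal expansion of a real closed field, and let $X$ be a definable topological space of any dimension. The following are equivalent:
\begin{enumerate}
\item $X$ is Hausdorff and definably compact.
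\item $X$ is the inverse limit of a directed system of polyhedra and continuous definable maps, and the projections from $X$ are definable.
\item There are a definable set $T$ and a definable $h:T\times X\to[0,1]$ such that $x\mapsto h(\cdot,x)$ is a homeomorphism onto a set of functions, with the topology of pointwise convergence, which is closed under pointwise limits along definable curves.
\end{enumerate}
If these conditions hold, then moreover:
\begin{enumerate}
\item[(a)] Every continuous definable function from a closed definable subset of $X$ to $M$ has a continuous definable extension to $X$. In particular, disjoint closed definable sets are separated by a continuous definable function.
\item[(b)] If $X$ is infinite, there is a continuous definable map from $X$ onto a polyhedron, all of whose fibers have dimension smaller than $\dim X$.
\end{enumerate}
\end{main}

\noindent\emph{Note: The fibers in (b) are again Hausdorff and definably compact. Thus (b) can be iterated, and after at most $\dim X$ steps the fibers are finite.}
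\smallskip

Definable topologies of dimension one were analyzed by Peterzil and Rosel \cite{PR} and, independently, by And\'ujar Guerrero and Thomas \cite{AGT}. Peterzil and Rosel proved that a one-dimensional Hausdorff space is affine exactly when each of its definable subsets has finitely many definably connected components. They posed the problem of understanding arbitrary dimension, and asked in particular whether this criterion survives. Examples in \cite{AGT} show that in general it does not, even for regular spaces. We prove that it holds in all dimensions for locally definably compact spaces (Theorem \ref{thm:affine}).

Fremlin asked whether, consistently, every perfectly normal compact space has a continuous, at most two-to-one map onto a metric space (see \cite{GM}). For one-dimensional spaces definable over the real field a positive answer is given in \cite{AGT}. We obtain it in every dimension, with a definable map onto a polyhedron (Theorem \ref{thm:two} and Corollary \ref{cor:real}). Theorem \ref{thm:two} is modeled on the results of Todorcevic \cite{Tod} on Rosenthal compacta, and in fact the Main theorem implies that every compact Hausdorff space definable over the real field is a Rosenthal compactum.

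The closest earlier results in higher dimension start from a space which already carries continuous definable functions. These come from a finite atlas in \cite[Chapter 10]{Dries}, from a definable metric in Walsberg's theorem \cite{Wal}, and from a definable Tychonoff hypothesis in \cite[Chapter 7]{AGthesis}. Here the functions have to be constructed from the open sets. The classical proof of Urysohn's lemma makes infinitely many successive choices, so it gives no definable function, even for a semialgebraic space. Some hypothesis is really needed, as Example \ref{ex:mysior} shows. Instead, we partition $X$, in a saturated extension, into definable sets which we call \emph{clusters}. They take over the role of the shadows of \cite{PR}. We then show that each cluster is a fiber of a continuous map defined in $\cM$. The proof is by downward induction on a rank, which increases when one passes from a cluster to the clusters in a punctured infinitesimal tube around it.

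\section{Basic definitions and facts}

Throughout, $\cM=(M;<,+,\cdot,\ldots)$ is an o-minimal expansion of a real closed field, definability is with parameters, and $|\cdot|$ is the maximum norm. We use cell decomposition, dimension and definable choice freely; see \cite{Dries}. Spaces are non-empty. A \emph{curve} in a definable space $X$ is a definable map $(0,1)\to X$, not necessarily continuous, and its limit is taken at $0$.

\begin{defn}[\cite{Johnson}]
A definable space is \emph{definably compact} if the intersection of any definable, downward directed family of non-empty closed sets is non-empty.
\end{defn}

This is a scheme of first-order conditions, so it passes to elementary extensions.

\begin{fact}[{\cite[Theorem A and Section 5]{AG}}]\label{fact:compact}
For a definable space $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is definably compact.
\item Every curve in $X$ converges.
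\item Every definable type over $M$ which contains $X$ has a limit, namely a point all of whose definable neighborhoods belong to the type.
\end{enumerate}
In a definable family of spaces, the parameters of the definably compact members form a definable set.
\end{fact}

And\'ujar Guerrero, Thomas and Walsberg proved that in $\cM$ every definable directed set has a cofinal curve, uniformly in definable families. Applying this to the basic neighborhoods of a point, and taking unions along initial segments of the curve, gives:

\begin{fact}[\cite{AGTW}]\label{fact:basis}
For every definable space $X$ there is a definable family of open sets $U_t(x)$, for $x\in X$ and $t>0$, which is increasing in $t$ and such that $\{U_t(x):t>0\}$ is a basis of neighborhoods of $x$.
\end{fact}

We always fix such a family, with $U_t(x)=X$ for $t\geq1$. By definable choice, each point in the closure of a definable set is a limit of a curve in that set. Hence continuity of definable maps can be tested on curves.

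\begin{lem}\label{lem:basic}
Let $X$ be Hausdorff and definably compact.
\begin{enumerate}
\item Let $(P_t)_{t>0}$ be an increasing definable family of closed sets. A definable open set which contains $\bigcap_tP_t$ contains some $P_t$.
\item $X$ is regular.
\item A continuous definable map $X\to M^l$ takes closed definable sets to polyhedra. A continuous definable injection from $X$ into a Hausdorff definable space is an embedding.
\end{enumerate}
\end{lem}

\begin{proof}
(1) is immediate from the definition, and (2) is the case $P_t=\cl U_t(x)$. For (3) see \cite[Section 3]{Johnson}.
\end{proof}

The next bound on growth is well known; compare \cite[C.4]{DM}.

\begin{lem}\label{lem:growth}
Let $\eta:M^m\times M^{>0}\to M^{>0}$ be definable. There is a continuous definable $\psi:M^{>0}\to M^{>0}$ such that, for each $b\in M^m$, we have $\psi(e)\leq\eta(b,e)$ for all sufficiently small $e$.
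\end{lem}

\begin{proof}
Partition $M^m$ into cells $B$, each with a continuous definable $\beta_B>0$ such that $\eta$ is continuous on $\{(b,e):b\in B,\ 0<e<\beta_B(b)\}$. The sets
\[
B_e=\{b\in B:\ |b|\leq1/e,\ \dist(b,\cl B\setminus B)\geq e,\ \beta_B(b)\geq2e\}
\]
are polyhedra which exhaust $B$ as $e\to0$. For small $e$, let $\psi(e)$ be the minimum of $\eta(\cdot,e)$ on $\bigcup_BB_e$. This function is continuous on some $(0,e_0]$, and we continue it by a constant.
\end{proof}

\section{Towards the main results: clusters}

\textbf{In this section $X$ is a Hausdorff, definably compact space defined in $\cM$. We work in a sufficiently saturated and strongly homogeneous elementary extension $\cN$, and write $X$ for $X(N)$.}

A \emph{model} is a small elementary substructure of $\cN$ containing $M$. For a model $K$ we put $K\gen a=\operatorname{dcl}(Ka)$, which is again a model, and $\gen a=M\gen a$. Dimension, independence and $\equiv$ (equality of types) are over $M$ unless stated otherwise. A tuple $a\in N^m$ is \emph{generic over} $b$ if $\dim(a/Mb)=m$, and \emph{generic} if $\dim(a)=m$. A tuple is \emph{infinitesimal over} $K$ if its norm is below every positive element of $K$.

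\subsection{Generic limits}

\begin{lem}\label{lem:perturb}
Let $a$ be generic over a model $K$, and let $a'-a$ be infinitesimal over $K\gen a$. Then $a'\equiv_Ka$, and the models $K\gen a$ and $K\gen{a'}$ have the same infinitesimals.
\end{lem}

\begin{proof}
A $K$-definable set containing $a$ contains a ball around $a$ with radius in $K\gen a$, and so it contains $a'$. A $K$-definable function $f$ with $f(a)>0$ is continuous at $a$, and so $f(a)/2<f(a')<2f(a)$.
\end{proof}

Call $\epsilon\in N^m$ \emph{small over} $K$ if each $\epsilon_i$ is positive and infinitesimal over $K\gen{\epsilon_1,\ldots,\epsilon_{i-1}}$. Such a tuple is generic over $K$. It satisfies a formula $\varphi$ over $K$ if and only if for all sufficiently small $e_1>0$, then for all sufficiently small $e_2>0$, and so on, $\varphi(e_1,\ldots,e_m)$ holds. So the small tuples realize a single type over $K$, and this type is definable.

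\begin{lem}\label{lem:shift}
Let $a\in N^m$ be generic over $K$, and let $\epsilon\in N^m$ be small over $K\gen a$. Then $(a-\epsilon,a)\equiv_K(a,a+\epsilon)$.
\end{lem}

\begin{proof}
Let $a'=a-\epsilon$. Since $a'\equiv_Ka$, it is enough to show that $\epsilon$ is small over $K\gen{a'}$. Fix $0\leq i<m$ and put $a''=a-(\epsilon_1,\ldots,\epsilon_i,0,\ldots,0)$. The tuple $(a'',\epsilon_1,\ldots,\epsilon_i)$ is generic over $K$ and generates $K_i=K\gen{a,\epsilon_1,\ldots,\epsilon_i}$, and $a'-a''$ is infinitesimal over $K_i$. By Lemma \ref{lem:perturb}, $K\gen{a',\epsilon_1,\ldots,\epsilon_i}$ has the same infinitesimals as $K_i$, and $\epsilon_{i+1}$ is one of them.
\end{proof}

Let $f:N^m\to X$ be $M$-definable. We let $f^+(a)$ be the point $z$ such that $f(a+\epsilon)\in U_t(z)$ whenever $t>0$ and $\epsilon$ is small over $\gen{a,z,t}$. This is a first-order condition on $(a,z)$ over $M$. For $a\in M^m$ there is exactly one such $z$, by Fact \ref{fact:compact} and since $X$ is Hausdorff. Hence $f^+:N^m\to X$ is a well-defined $M$-definable map. We note:
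\begin{equation}\label{eq:closed}
\text{if $P$ is closed and $Mb$-definable, $a$ is generic over $b$ and $f(a)\in P$, then $f^+(a)\in P$.}
\end{equation}
Indeed, $f$ maps a whole ball around $a$ into $P$.

\subsection{The cluster of a point}\label{subsec:clusters}

\begin{defn}
Two points $x,y\in X$ are \emph{separated} if there are disjoint closed sets $P\ni x$ and $Q\ni y$ which are definable over $Mb$, for some tuple $b$ independent of $(x,y)$. Otherwise we write $x\sim y$.
\end{defn}

\begin{lem}\label{lem:sim}
Let $a\in N^m$ be generic and let $f,g:N^m\to X$ be $M$-definable. Then $f(a)\sim g(a)$ if and only if $f^+(a)=g^+(a)$. If this fails, then $f(a)$ and $g(a)$ lie in open sets with disjoint closures, defined over a tuple independent of $a$.
\end{lem}

\begin{proof}
Assume that $P,Q$ and $b$ witness that $f(a)$ and $g(a)$ are separated. After an automorphism over $M\cup\{f(a),g(a)\}$, we may assume that $b$ is independent of $a$. By (\ref{eq:closed}), $f^+(a)\in P$ and $g^+(a)\in Q$, so these points are distinct.

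Conversely, assume $f^+(a)\neq g^+(a)$. Let $t>0$ be infinitesimal over $\gen a$, and let $\epsilon$ be small over $\gen{a,t}$. By regularity the sets $U_t(f^+(a))$ and $U_t(g^+(a))$ have disjoint closures. They contain $f(a+\epsilon)$ and $g(a+\epsilon)$, respectively. As $a$ is generic over $t$, Lemma \ref{lem:shift} applies with $K=\gen t$. It shows that $U_t(f^+(a-\epsilon))$ and $U_t(g^+(a-\epsilon))$ have disjoint closures and contain $f(a)$ and $g(a)$, respectively. The tuple $(t,a-\epsilon)$ is generic over $a$, and so is independent of $a$.
\end{proof}

Any three points of $X$ lie in $\gen a$ for some generic $a$. So by Lemma \ref{lem:sim}, $\sim$ is an equivalence relation. It is invariant under automorphisms over $M$.

\begin{defn}
The classes of $\sim$ are called \emph{clusters}. The \emph{rank} of a cluster $C$ is $\min\{\dim(x):x\in C\}$. It is at most $\dim X$.
\end{defn}

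\begin{lem}\label{lem:idem}
\begin{enumerate}
\item For every $M$-definable $f:N^m\to X$ we have $(f^+)^+=f^+$. Hence $f^+(a)\sim f(a)$ for generic $a$.
\item Let $Y\sub X$ be closed and $F:Y\to N^l$ continuous, both $M$-definable. Then $F$ is constant on $C\cap Y$ for every cluster $C$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $z=f^+(a)$, let $t>0$, and let $\epsilon$ be small over $\gen{a,t}$. Then $a+\epsilon$ is generic over $(a,t)$, so $f^+(a+\epsilon)\in\cl U_t(z)$ by (\ref{eq:closed}). By regularity $(f^+)^+(a)=z$.

(2) If $F(x)\neq F(y)$, take disjoint closed boxes around these values, with endpoints generic over $(x,y)$. Their preimages separate $x$ and $y$.
\end{proof}

\begin{example}
Let $X=[0,1]^2$ with the topology of the lexicographic order. If $a\notin M$, then $\{a\}\times[0,1]$ is a cluster. If $a\in M$, then each point of this segment is a cluster by itself. A continuous $M$-definable map $X\to N^l$ is therefore constant on all but finitely many of the segments, and no single such map has all the clusters as its fibers.
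\end{example}

\textbf{For the rest of this section we fix a cluster $C$, of rank $k$.} Write a point of $C$ of dimension $k$ as $f(\omega)$, with $\omega\in(0,1)^k$ generic and $f$ definable over $M$, and let $g=f^+$. By Lemma \ref{lem:idem},
\[
g(\omega)\in C\quad\text{and}\quad g^+(\omega)=g(\omega).
\]
(If $k=0$, then $\omega$ is the empty tuple.) For $y\in X$, $u\in N^k$ and $t>0$ define
\begin{gather*}
d(y,u)=\inf\{s+|v-u|:\ s>0,\ v\in N^k,\ y\in U_s(g(v))\},\\
V_t(u)=\{y:d(y,u)<t\},\qquad C_u=\{y:d(y,u)=0\}.
\end{gather*}
The function $d$ is $M$-definable, takes values in $[0,1]$, and satisfies
\[
|d(y,u)-d(y,u')|\leq|u-u'|.
\]
Each $V_t(u)$ is a union of sets $U_s(g(v))$, and so is open. It follows that $\{(y,u,t):d(y,u)<t\}$ is open in $X\times N^{k+1}$.

\begin{lem}\label{lem:cluster}
\begin{enumerate}
\item $C=C_\omega=\bigcap_t\cl V_t(\omega)$. In particular, $C$ is definable and closed, and every definable open set containing $C$ contains some $\cl V_t(\omega)$.
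\item If $u\equiv\omega$, then $C_u$ is a cluster of rank $k$, and $C_u\neq C$ unless $u=\omega$. Also, $\omega\in\gen y$ for every $y\in C$.
\item If $k=0$, then $C$ is a single point. If $X$ is infinite, then $\dim C<\dim X$.
\item There is an $\gen\omega$-definable function $\theta$, with $\lim_{s\to0}\theta(s)=\theta(0)=0$, such that $y\sim y'$ implies $d(y',\omega)\leq\theta(d(y,\omega))$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $y\in X$. Extend $\omega$ to a generic tuple $a$ with $y=f(a)$ for some $M$-definable $f$. Viewed as a function of $a$, the map $g$ still has generic limit $g(\omega)$, because an initial segment of a small tuple is small.

Assume $y\in C$. Then $f^+(a)=g(\omega)$ by Lemma \ref{lem:sim}. Let $t>0$ be infinitesimal over $\gen a$, let $\epsilon$ be small over $\gen{a,t}$, and let $\epsilon'$ consist of its first $k$ coordinates. From $f(a+\epsilon)\in U_t(g(\omega))$ and Lemma \ref{lem:shift} we get $y\in U_t(g(\omega-\epsilon'))$. Thus $d(y,\omega)\leq2t$. As $d(y,\omega)\in\gen a$, it is $0$.

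Assume $y\notin C$. By Lemma \ref{lem:sim} there is an open $Q\ni g(\omega)$ with $y\notin\cl Q$, defined over a tuple $b$ independent of $\omega$. The $Mb$-definable function
\[
v\mapsto\sup\big(\{0\}\cup\{s\leq1:U_s(g(v))\sub Q\}\big)
\]
is positive at $\omega$. It is also continuous there, since $\omega$ is generic over $b$. Hence $V_t(\omega)\sub Q$ for some $t>0$, and $y\notin\cl V_t(\omega)$. The last assertion of (1) follows from Lemma \ref{lem:basic}(1).

(2) The set $C_u$ is the image of $C$ under an automorphism, so it is a cluster of rank $k$. By definable choice there is an $M$-definable map $c$ such that $c(v)\in C_v$ whenever $C_v\neq\emptyset$, and $c(v)$ depends only on the set $C_v$. Since $\dim(c(\omega))\geq k$, we have $\omega=j(c(\omega))$ for some $M$-definable $j$. If $u\equiv\omega$ and $C_u=C$, then $u=j(c(u))=j(c(\omega))=\omega$. An automorphism over $M$ which fixes $y\in C$ preserves $C$, and therefore fixes $\omega$. So $\omega\in\gen y$.

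(3) If $k=0$, then $C=\bigcap_tU_t(g(\omega))$ is a point. In general, (2) gives $\dim(y/\omega)=\dim(y)-k$ for $y\in C$, so $\dim C\leq\dim X-k$.

(4) For $s>0$ let $\theta_0(s)$ be the supremum of $d(\cdot,\omega)$ on $\cl V_{3s}(\omega)$. By (1), $\theta_0(s)\to0$ as $s\to0$. Let $y\sim y'$ with $d(y,\omega)<s$. Choose $(u,s',t')$ generic over $(y,y')$ with
\[
|u-\omega|<s/2,\qquad3s/2<s'<2s,\qquad\theta_0(s)+s<t'<\theta_0(s)+2s.
\]
Then $y\in\cl V_{s'}(u)\sub\cl V_{3s}(\omega)\sub V_{t'}(u)$. The disjoint closed sets $\cl V_{s'}(u)$ and $X\setminus V_{t'}(u)$ cannot separate $y$ from $y'$. Hence $y'\in V_{t'}(u)$ and $d(y',\omega)\leq\theta_0(s)+3s$. Take $\theta(s)=\theta_0(2s)+6s$ for $s>0$. The case $d(y,\omega)=0$ is covered by (1).
\end{proof}

\subsection{The monad of a cluster}

Let $\mm$ be the set of infinitesimals over $\gen\omega$, and write $v\approx w$ if $|v-w|\in\mm$.

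\begin{defn}
The \emph{monad} of $C$ is $\mu=\mu(\omega)=\{y\in X:d(y,\omega)\in\mm\}$. For $u\equiv\omega$ we define $\mu(u)$ in the same way, using the infinitesimals over $\gen u$.
\end{defn}

The monad is open, and by Lemma \ref{lem:cluster}(4) it is a union of clusters. By Lemma \ref{lem:perturb}, if $u\approx\omega$ then $u\equiv\omega$ and $\mu(u)=\mu$. By Lemma \ref{lem:cluster}(1), $\mu$ is the intersection of the sets $\cl V_t(\omega)$ with $0<t\in\gen\omega$. Hence, by saturation,
\begin{equation}\label{eq:over}
\text{an $\gen\omega$-definable set containing $\mu$ contains $\cl V_t(\omega)$ for some $0<t\in\gen\omega$.}
\end{equation}

We need the following theorems of van den Dries and Lewenberg, and of Marker and Steinhorn.

\begin{fact}[{\cite[2.12]{DL}, \cite{MS}}]\label{fact:lift}
Let $O$ be the convex hull in $N$ of a model, and let $\mathfrak n$ be the set of infinitesimals over that model. Let $K\sub L$ be models with $K\sub O$. Then there is a model $K'$ with $K\sub K'\sub L\cap O$ and $L\cap O=K'+(L\cap\mathfrak n)$. For any such $K'$, every tuple from $L$ has a definable type over $K'$.
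\end{fact}

Note that $K'\cap\mathfrak n=\{0\}$, since $K'$ is a field contained in $O$. The next lemma is the basis of our induction.

\begin{lem}\label{lem:rank}
A cluster contained in $\mu$ either has rank greater than $k$, or equals $C_u$ for some $u\approx\omega$.
\end{lem}

\begin{proof}
Let $y$ be a point of least dimension in the given cluster. We first find $u\approx\omega$ in $\gen y$. Let $O$ be the convex hull of $\gen\omega$. Apply Fact \ref{fact:lift} to $M\sub\gen y$ to get a model $K_0$, and then to $K_0\sub\gen{y,\omega}$ to get a model $K_1$. Take $u\in K_1^k$ with $u\approx\omega$.

The type of $y$ over $K_0$ is definable, so it has a limit $z\in X(K_0)$. The element $\inf\{t:y\in U_t(z)\}$ of $\gen y$ is infinitesimal over $K_0$. Since $\gen y\cap O\sub K_0+\mm$, it lies in $\mm$. Also $d(y,u)\in\mm$. Therefore $y\in U_t(z)\cap V_t(u)$ for every positive $t\in K_1$. As $z$ and $u$ lie in the model $K_1$, it follows that $U_t(z)\cap V_t(u)\neq\emptyset$ for every positive $t\in N$. So
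\[
z\in\bigcap_t\cl V_t(u)=C_u.
\]
By Lemma \ref{lem:cluster}(2), applied to $u$ in place of $\omega$, we get $u\in\gen z\sub\gen y$.

If $d(y,u)=0$, then the cluster of $y$ is $C_u$. Otherwise $d(y,u)$ is a non-zero element of $\gen y$ which is infinitesimal over $\gen u$. Then $\dim(y)>\dim(u)=k$.
\end{proof}

\begin{lem}\label{lem:disjoint}
If $u\equiv\omega$ and $\mu(u)$ meets $\mu(\omega)$, then $u\approx\omega$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:perturb} the conclusion is symmetric in $u$ and $\omega$. So we may assume that the set $\mathfrak n$ of infinitesimals over $\gen u$ is contained in $\mm$. Apply Fact \ref{fact:lift} to the convex hull of $\gen u$ and to $\gen u\sub\gen{u,\omega}$. We get a model $K'$ containing $u$, and a tuple $\omega'$ in $K'$ with $|\omega'-\omega|\in\mathfrak n\sub\mm$. Thus $\mu(\omega')=\mu$.

Fix $0<t\in\gen{\omega'}$. A point of $\mu\cap\mu(u)$ lies in $V_t(\omega')\cap V_s(u)$ for every positive $s\in K'$. So this intersection is non-empty for every positive $s\in N$, and by definable compactness $\cl V_t(\omega')$ meets $C_u$. By saturation $C_u$ meets $\mu$, and hence $C_u\sub\mu$. Since $C_u$ has rank $k$, Lemma \ref{lem:rank} gives $C_u=C_v$ with $v\approx\omega$. By Lemma \ref{lem:cluster}(2), $u=v$.
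\end{proof}

We can now recover $\omega$, approximately, from any point of the monad, by a map which does not use $\omega$ as a parameter. This map need not be continuous.

\begin{lem}\label{lem:retract}
There are an $M$-definable map $r:X\to[0,1]^k$ and an $M$-definable closed set $Z\sub X$ such that:
\begin{enumerate}
\item $r(y)\approx\omega$ for all $y\in\mu$.
\item $r(y)=u$ whenever $u\approx\omega$ and $y\in C_u$.
\item $Z\cap\mu=\bigcup_{u\approx\omega}C_u$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{lem:cluster} and saturation, there is a closed ball $B$ around $\omega$, with positive radius in $\gen\omega$, such that the sets $C_u$ for $u\in B$ are pairwise disjoint and satisfy $C_u=\bigcap_t\cl V_t(u)$.

Consider the $M$-definable functions $\lambda:[0,1]^k\to[0,1]$ with $\lambda(\omega)>0$. If $d(y,u)<\lambda(u)$ for all of them, then $u\equiv\omega$ and $y\in\mu(u)$. So by Lemma \ref{lem:disjoint} and saturation, one such $\lambda$ satisfies
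\[
y\in\mu\ \text{ and }\ d(y,u)<\lambda(u)\ \Longrightarrow\ u\in B.
\]
For $y\in X$ let $A(y)$ be the closure of $\{u\in[0,1]^k:d(y,u)<\lambda(u)\}$. Choose, definably over $M$, a point $r(y)\in A(y)$ at which $d(y,\cdot)$ is minimal, and put $r(y)=0$ if $A(y)$ is empty.

(1) Let $y\in\mu$. Then $\omega\in A(y)\sub B$, so $r(y)\in B$ and $d(y,r(y))\in\mm$. Fix $0<\delta\in\gen\omega$. It suffices to find $0<t\in\gen\omega$ such that $V_t(\omega)\cap V_t(u)=\emptyset$ for all $u\in B$ with $|u-\omega|\geq\delta$. If there is none, then there is none in $N$, and we can choose a curve $u(t)$ of counterexamples. Its limit $u$ lies in $B\setminus\{\omega\}$, and $V_t(\omega)\cap V_t(u)\neq\emptyset$ for all $t>0$. By definable compactness $C_\omega$ meets $C_u$, a contradiction.

(2) Here $u\in A(y)$, so $d(y,r(y))=0$. Thus $y\in C_u\cap C_{r(y)}$, and $r(y)=u$.

(3) Let $Z$ be the closure of $Z_0=\{y:d(y,r(y))=0\}$. By (2), $Z_0\cap\mu$ contains $C_u$ for every $u\approx\omega$. Conversely, let $y\in Z\cap\mu$. As $\mu$ is open, $y$ is the limit of a curve $y(s)$ in $Z_0\cap\mu$. Let $u=\lim r(y(s))$. Then $u\approx\omega$ by (1). For each $t>0$ the curve eventually lies in $V_t(u)$, so $y\in\bigcap_t\cl V_t(u)=C_u$.
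\end{proof}

\section{The main theorems}

We keep the assumptions on $X$ and $\cN$ from the previous section.

\begin{thm}\label{thm:fiber}
Every cluster is a fiber of a continuous $M$-definable map from $X$ to some $N^l$.
\end{thm}

\begin{proof}
The ranks are bounded by $\dim X$, so we may use downward induction. Let $C$ have rank $k$, and assume the theorem for all clusters of greater rank. We use the notation of Section 3, including $r$ and $Z$ from Lemma \ref{lem:retract}.

\claim{1} \emph{There is a continuous $M$-definable $F_0:X\to N^l$ such that every fiber of $F_0$ which meets $\mu\setminus Z$ is contained in $\mu\setminus Z$.}

\pf Let $y\in\mu\setminus Z$. Both $\mu$ and $Z\cap\mu$ are unions of clusters, so the cluster of $y$ lies in $\mu\setminus Z$. By Lemma \ref{lem:rank} its rank exceeds $k$. By induction it is a fiber of a continuous $M$-definable map $F_y$. Let $S_y$ be the set of $x\in X$ such that
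\[
F_y(x')=F_y(x)\ \Longrightarrow\ x'\notin Z\ \text{ and }\ d(x',\omega)\leq\theta(d(x,\omega)).
\]
This set is $\gen\omega$-definable, and it contains $y$ by Lemma \ref{lem:cluster}(4). As $\mu\setminus Z$ is type-definable over $\gen\omega$, finitely many of the $S_y$ cover it. Let $F_0$ be the tuple of the corresponding maps $F_y$ (a constant map if $\mu\sub Z$).\epf

The sets $Y=F_0(X)$ and $D=F_0(Z)$ are polyhedra. Put $\rho(v)=\dist(v,D)$ and $H=\rho\circ F_0$. The function $H$ is continuous and $M$-definable. By Claim 1, for $y\in\mu$ we have $H(y)=0$ if and only if $y\in Z$. Since $H$ vanishes on $C$, Lemma \ref{lem:cluster}(1) gives $H(y)\in\mm$ for all $y\in\mu$.

\claim{2} \emph{There is a continuous $M$-definable $\psi:N^{>0}\to N^{>0}$ such that, if $y\in\mu\setminus Z$, $y'\in X$ and $|F_0(y)-F_0(y')|\leq\psi(H(y))$, then $y'\in\mu$.}

\pf By Claim 1 and (\ref{eq:over}), for each $0<t\in\gen\omega$ there is $0<s\in\gen\omega$ such that every fiber of $F_0$ which meets $\cl V_s(\omega)\setminus Z$ lies in $V_t(\omega)$. As $\gen\omega$ is a model, we can choose such an $s=s(t)$ for every $t>0$, by an $\gen\omega$-definable function. For $t,e>0$ the polyhedra
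\[
F_0\big(\{y\in\cl V_{s(t)}(\omega):H(y)\geq e\}\big)\quad\text{and}\quad F_0\big(X\setminus V_t(\omega)\big)
\]
are then disjoint. So there is a positive $M$-definable function $\eta$ such that any point of the first is at distance greater than $\eta(\omega,t,e)$ from any point of the second. Let $\psi$ be given by Lemma \ref{lem:growth}, applied in $\cM$.

Take $y,y'$ as in the claim, and $0<t\in\gen\omega$. Then $e=H(y)$ is positive and infinitesimal over $\gen\omega$, so $\psi(e)\leq\eta(\omega,t,e)$. Also $F_0(y)$ belongs to the first polyhedron. Hence $y'\in V_t(\omega)$. As $t$ was arbitrary, $y'\in\mu$.\epf

\claim{3} \emph{There is an $M$-definable $\tilde r:X\to[0,1]^k$ which agrees with $r$ on $Z$ and is continuous at every point of $\mu$.}

\pf We regularize $r$ on the affine side, by the usual inf-convolution. Let $\sigma:Y\to X$ be an $M$-definable section of $F_0$. For $v\in Y\setminus D$ and $1\leq i\leq k$ put
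\[
R_i(v)=\inf_{w\in Y}\Big(r_i(\sigma(w))+\frac{|v-w|}{\psi(\rho(v))}\Big).
\]
Then $R=(R_1,\ldots,R_k)$ takes values in $[0,1]^k$. It is continuous on $Y\setminus D$, because $Y$ is bounded and $1/(\psi\circ\rho)$ is continuous there. Let $\tilde r=R\circ F_0$ on the open set $\{H>0\}$, and $\tilde r=r$ elsewhere. Then $\tilde r$ is continuous at each point of $\mu\setminus Z$.

We check that $\tilde r(y)\approx\omega$ for every $y\in\mu$. For $y\in Z$ this is Lemma \ref{lem:retract}(1). Otherwise let $v=F_0(y)$. If $|v-w|\leq\psi(\rho(v))$, then $\sigma(w)\in\mu$ by Claim 2, and so $r(\sigma(w))\approx\omega$. For all other $w$, the term in the infimum exceeds $1$. Thus, for $0<t\in\gen\omega$, every term exceeds $\omega_i-t$, while the term for $w=v$ is below $\omega_i+t$. So $R(v)\approx\omega$.

By (\ref{eq:over}), for each $0<t\in\gen\omega$ we have $|\tilde r-\omega|<t$ on some $V_s(\omega)$. As $\gen\omega$ is a model, the same holds for every $t>0$. Since $\tilde r=\omega$ on $C_\omega$, the map $\tilde r$ is continuous at every point of $C_\omega$. This is an $M$-definable property of $\omega$, so it holds for every $u\approx\omega$. By Lemma \ref{lem:retract}(3), this covers $Z\cap\mu$.\epf

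Let $\Phi=(\tilde r,H):X\to N^{k+1}$ and $w_0=(\omega,0)$. The map $\Phi$ is bounded, $M$-definable and continuous at the points of $\mu$. By Lemma \ref{lem:retract}, $\mu\cap\Phi^{-1}(w_0)=C$. It remains to cut $\Phi$ off without using $\omega$ as a parameter.

\claim{4} \emph{There is an $M$-definable open set $G$, on which $\Phi$ is continuous, such that $G\cap\Phi^{-1}(w_0)=C$, and $G\cap\Phi^{-1}(B)$ is closed in $X$ for some closed ball $B$ of positive radius around $w_0$.}

\pf Let $G_0$ be the interior of the set of points at which $\Phi$ is continuous. It contains $\mu$. By (\ref{eq:over}) there is $0<t\in\gen\omega$ such that $P=\cl V_t(\omega)$ satisfies $P\sub G_0$ and $P\cap\Phi^{-1}(w_0)=C$. Write $t/2=\kappa(\omega)$, where $\kappa$ is $M$-definable and continuous on an $M$-definable open set $\Omega\ni\omega$. Put
\[
G=\{y\in G_0:\ \tilde r(y)\in\Omega\ \text{ and }\ d(y,\tilde r(y))<\kappa(\tilde r(y))\}.
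\]
This is an open set containing $C$. If $y\in G$ and $\tilde r(y)$ is close enough to $\omega$, then $d(y,\omega)<t$. So $G\cap\Phi^{-1}(B)\sub P$ for all small $B$. The closed sets $P\cap\Phi^{-1}(B)$ have intersection $C$, so by Lemma \ref{lem:basic}(1) they lie in $G$ for all small $B$. For such $B$ we get $G\cap\Phi^{-1}(B)=P\cap\Phi^{-1}(B)$.\epf

Let $E$ be the set of $w\in N^{k+1}$ which are centers of closed balls $B$, of positive radius, with $G\cap\Phi^{-1}(B)$ closed in $X$. It is open and $M$-definable, and it contains $w_0$. Let $\beta(w)=\min\{1,\dist(w,N^{k+1}\setminus E)\}$, and define $F:X\to N^{k+2}$ by
\[
F(y)=\begin{cases}\beta(\Phi(y))\cdot(1,\Phi(y))&\text{if }y\in G,\\0&\text{if }y\notin G.\end{cases}
\]
This map is $M$-definable and continuous on $G$. Suppose that a curve $y(s)$ in $G$ converges to $y\notin G$. The bounded curve $\Phi(y(s))$ has a limit $w$. If $w\in E$, then $y(s)$ eventually lies in a closed subset of $X$ contained in $G$, which is impossible. So $\beta(w)=0$ and $F(y(s))\to0=F(y)$. Hence $F$ is continuous. Since $\beta(w_0)\neq0$, the fiber of $F$ over $\beta(w_0)\cdot(1,w_0)$ is $G\cap\Phi^{-1}(w_0)=C$.
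\end{proof}

\subsection{Proof of the Main theorem}

We pass from clusters to statements about $\cM$ as follows. Call a property of definable subsets of $X$ \emph{admissible} if it passes to definable subsets and if, in each $M$-definable family, the parameters of the members which have it form an $M$-definable set.

\begin{cor}\label{cor:patch}
If every cluster has a given admissible property, then there is a continuous $M$-definable map from $X$ onto a polyhedron, all of whose fibers have that property.
\end{cor}

\begin{proof}
For $x\in X$ let $F_x$ be given by Theorem \ref{thm:fiber} for the cluster of $x$. The set of $y$ such that $F_x^{-1}(F_x(y))$ has the property is $M$-definable and contains $x$. By saturation finitely many of these sets cover $X$. Take the tuple of the corresponding maps.
\end{proof}

\begin{thm}\label{thm:functions}
Let $X$ be a Hausdorff, definably compact space in $\cM$. Then (a) and (b) of the Main theorem hold, and so does the following:
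\begin{enumerate}
\item[(c)] There is a definable $h:X\times X\to[0,1]$ such that, for each $x\in X$, the function $h(x,\cdot)$ is continuous and vanishes only at $x$, where $h(x,x)=0$. The sets $\{y:h(x,y)<t\}$, for $t>0$, form a basis of neighborhoods of $x$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Let $f:Y\to M$ be continuous and definable, with $Y$ closed. The property ``$f$ is constant on $S\cap Y$'' of a set $S$ is admissible, and clusters have it by Lemma \ref{lem:idem}(2). Let $F:X\to M^l$ be given by Corollary \ref{cor:patch}. Then $f=f'\circ F|_Y$ for a definable function $f'$ on the polyhedron $F(Y)$. By Lemma \ref{lem:basic}(3), preimages under $f'$ of closed definable sets are closed, so $f'$ is continuous. It has a continuous definable extension to $M^l$ by \cite[Chapter 8, 3.10]{Dries}. Compose this extension with $F$.

(b) Apply Corollary \ref{cor:patch} and Lemma \ref{lem:cluster}(3) to the property ``$\dim S<\dim X$''.

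(c) A point $x\in X(M)$ is a cluster by Lemma \ref{lem:cluster}(3). If $F$ has $\{x\}$ as a fiber, then $y\mapsto\min\{1,|F(y)-F(x)|\}$ is continuous with zero set $\{x\}$. For $x\in X(N)$, the same argument with $\gen x$ in place of $M$ gives such a function defined over $Mx$. By saturation finitely many formulas suffice for all $x$, and we combine them into $h$. The last assertion follows from Lemma \ref{lem:basic}(1).
\end{proof}

\begin{proof}[Proof of the Main theorem]
Each of (2) and (3) implies that $X$ is Hausdorff and that every curve in $X$ converges. So each implies (1), by Fact \ref{fact:compact}. Now assume (1). We have already proved (a) and (b).

For (3), take $T=X$ and $h$ from Theorem \ref{thm:functions}(c). The map $y\mapsto h(\cdot,y)$ is continuous and injective, and it is an embedding by the description of the neighborhoods in (c). Every curve $y(s)$ has a limit $y$ in $X$, and then $h(\cdot,y(s))$ converges pointwise to $h(\cdot,y)$.

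For (2), consider all continuous definable surjections $F$ from $X$ onto polyhedra $P_F$. Put $F\leq F'$ if $F$ factors through $F'$. The induced map $P_{F'}\to P_F$ is then definable, and it is continuous as in the proof of (a). The system is directed, since $F,F'\leq(F,F')$. By (c), the natural map $X\to\varprojlim P_F$ is an embedding.

To see that it is onto, let $(v_F)$ be a point of the limit. The sets $X_F=F^{-1}(v_F)$ are non-empty, closed and downward directed. Choose $F$ with $\dim X_F$ minimal. If $X_F$ is infinite, apply (b) to $X_F$, and use (a) to extend the resulting map to a map $F'$ on $X$. Then $\dim X_{(F,F')}<\dim X_F$, a contradiction. So our directed family has a finite member, and therefore has non-empty intersection.
\end{proof}

\subsection{Affine spaces and Fremlin's question}

We say that a space \emph{contains a discrete interval}, or \emph{a Sorgenfrey interval}, if it has a definable subspace which is definably homeomorphic to an open interval with the discrete topology, respectively with the topology generated by the sets $(c',c]$. Both properties are invariant under elementary extensions. The first is equivalent to having an infinite definable discrete subspace. A \emph{split interval} is a set $[c,c']\times\{0,1\}$, where $c<c'$, with the topology of the lexicographic order.

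\begin{fact}[{\cite[Theorem A]{AGT}}]\label{fact:three}
Every infinite Hausdorff definable space contains a discrete interval, a Sorgenfrey interval, or a definable copy of an open interval with the affine topology.
\end{fact}

For a generic $a\in N^m$ with $m\geq1$, we make the following successive choices:
\begin{equation}\label{eq:line}
\begin{gathered}
t>0\text{ infinitesimal over }\gen a,\qquad v\in N^m\text{ generic over }(a,t),\\
s>0\text{ infinitesimal over }\gen{a,t,v}.
\end{gathered}
\end{equation}
Then $a\pm sv\equiv a$. Each of the tuples $a\pm sv$ is generic over $(a,t)$, because $v$ is generic over $(a,t,s)$.

\begin{lem}\label{lem:line}
Let $X$ be any Hausdorff space defined in $\cM$, let $f:N^m\to X$ be $M$-definable, and let $a,t,v,s$ be as in (\ref{eq:line}). If one of the points $f(a\pm sv)$ is outside $U_t(f(a))$, then $X$ contains a discrete or a Sorgenfrey interval. If both are outside, then $X$ contains a discrete interval.
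\end{lem}

\begin{proof}
Assume, say, that $f(a+sv)\notin U_t(f(a))$. Let $\delta(u)$ be the supremum of all $\delta\in[0,1]$ such that $f(u+ev)\notin U_t(f(u))$ for $0<e<\delta$. Then $\delta(a)>0$, and $\delta$ is continuous at $a$ because $a$ is generic over $(t,v)$. Put $\gamma(c)=f(a+cv)$. On a small open interval $J$ around $0$ we get
\[
c<c'\ \Longrightarrow\ \gamma(c')\notin U_t(\gamma(c)).
\]
So $\gamma$ is injective on $J$, and in the topology pulled back from $X$ every set $J\cap(-\infty,c]$ is open. No subinterval of $J$ therefore carries the affine topology. By the monotonicity theorem, the third case of Fact \ref{fact:three} is impossible for $\gamma(J)$. If also $f(a-sv)\notin U_t(f(a))$, then after shrinking $J$ the displayed conclusion holds for all $c\neq c'$, and $\gamma(J)$ is discrete.
\end{proof}

\begin{thm}\label{thm:two}
Let $X$ be a Hausdorff, definably compact space with no infinite definable discrete subspace. Then:
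\begin{enumerate}
\item There is a continuous definable map from $X$ onto a polyhedron, each of whose fibers has at most two points.
\item If $X$ contains no Sorgenfrey interval, then it is definably homeomorphic to a polyhedron. Otherwise it contains a definable copy of a split interval.
\end{enumerate}
\end{thm}

\begin{proof}
Let $f_1(a),\ldots,f_p(a)$ be distinct points of one cluster, where $p\geq2$, the $f_i$ are $M$-definable and $a\in N^m$ is generic. Then $m\geq1$ by Lemma \ref{lem:cluster}(3). Take $t,v,s$ as in (\ref{eq:line}). The sets $U_t(f_i(a))$ have pairwise disjoint closures. The points $f_i(a+sv)$ again lie in one cluster, and $(a,t)$ is independent of them. So at most one $i$ satisfies $f_i(a+sv)\in U_t(f_i(a))$. The same is true for $a-sv$. By Lemma \ref{lem:line}, $X$ contains a discrete or a Sorgenfrey interval, and if $p\geq3$ it contains a discrete interval.

Hence all clusters have at most two points, and they are single points if $X$ contains no Sorgenfrey interval. Corollary \ref{cor:patch} and Lemma \ref{lem:basic}(3) now give (1) and the first half of (2).

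Let $\gamma:J\to X$ be a definable embedding of a Sorgenfrey interval, and let $F$ be as in (1). Shrink $J$ so that $F\circ\gamma$ is injective, and continuous for the affine topology. Define
\[
\pi(c,0)=\gamma(c),\qquad\pi(c,1)=\lim_{c'\downarrow c}\gamma(c').
\]
These two points are distinct, and $F$ maps both to $F(\gamma(c))$. So $\pi$ is injective. A closed set which contains $\gamma(I)$, for an open interval $I\sub J$, also contains $\pi(I\times\{0,1\})$. By regularity, $\pi$ is therefore continuous for the topology of the lexicographic order. Split intervals are definably compact, so $\pi$ embeds the split interval over any closed subinterval of $J$.
\end{proof}

A definable space is \emph{locally definably compact} if each point has a definable, definably compact neighborhood. As in the one-dimensional argument of \cite{AGT}, we reach affineness through a compactification.

\begin{thm}\label{thm:affine}
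Let $X$ be a Hausdorff, locally definably compact space of any dimension. The following are equivalent:
\begin{enumerate}
\item $X$ is affine.
\item Each definable subset of $X$ has finitely many definably connected components.
\item Each one-dimensional definable subspace of $X$ is affine.
\item $X$ contains neither a discrete interval nor a Sorgenfrey interval.
\end{enumerate}
\end{thm}

\begin{proof}
By o-minimality (1) implies (2), and clearly it implies (3). Each of (2) and (3) implies (4), because discrete and Sorgenfrey intervals are infinite and have no definably connected subset with more than one point.

Assume (4). By the last part of Fact \ref{fact:compact}, $X(N)$ is also locally definably compact. Fix $x\in X(N)$ and write $x=f(a)$, with $a\in N^m$ generic and $f$ definable over $M$.

\claim{1} \emph{The map $f$ is continuous at $a$, for the affine topology on $N^m$.}

\pf We may assume $m\geq1$. Take $t,v,s$ as in (\ref{eq:line}). By Lemma \ref{lem:line}, $f(a+sv)\in U_t(f(a))$. The space $\cl U_t(f(a))$ is definably compact. By Theorem \ref{thm:two}, applied over $\gen{a,t}$, it has an $\gen{a,t}$-definable homeomorphism $\varphi$ onto a polyhedron. As $a+sv$ is generic over $(a,t)$, the map $\varphi\circ f$ is defined and continuous near $a+sv$. So $f$ is continuous at $a+sv$, and $a+sv\equiv a$.\epf

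\claim{2} \emph{There is an $M$-definable family $(K_e)_{e>0}$ of definably compact sets, which grow as $e\to0$, such that $x$ is in the interior of some $K_e$.}

\pf Define $V_s(u)$ as in Section \ref{subsec:clusters}, with $f$ in place of $g$. Let $t>0$ be infinitesimal over $\gen a$, and let $\epsilon$ be small over $\gen{a,t}$. By Claim 1, $f(a+\epsilon)\in U_t(f(a))$. By Lemma \ref{lem:shift}, the set $Q=U_t(f(a-\epsilon))$ contains $f(a)$ and has definably compact closure. Its parameters are independent of $a$. So, as in the proof of Lemma \ref{lem:cluster}(1), $V_s(a)\sub Q$ for some $s>0$.

By Fact \ref{fact:compact} and the genericity of $a$, there are now an $M$-definable open $\Omega\ni a$ and a continuous $M$-definable $\lambda>0$ on $\Omega$, such that $\cl V_{2\lambda(u)}(u)$ is definably compact for all $u\in\Omega$. Exhaust $\Omega$ by an $M$-definable family of polyhedra $\Omega_e$, growing as $e\to0$, and put
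\[
K_e=\bigcup_{u\in\Omega_e}\ \bigcap_{s>\lambda(u)}\cl V_s(u).
\]
Given a curve in $K_e$, choose a corresponding curve in $\Omega_e$, and let $u$ be its limit. For each $s>\lambda(u)$ the given curve eventually lies in $\cl V_s(u)$. Hence it converges, to a point of $K_e$. So $K_e$ is definably compact. If $a\in\Omega_e$, then $x\in V_{\lambda(a)}(a)\sub K_e$.\epf

By saturation we can take a union of finitely many such families, and obtain one whose interiors cover $X$. Add to $X$ a point $\infty$, with basic neighborhoods $\{\infty\}\cup(X\setminus K_e)$. The resulting space is definable and Hausdorff. A curve in it either eventually lies in some $K_e$ or converges to $\infty$, so the space is definably compact. It still satisfies (4), and so it is affine by Theorem \ref{thm:two}.
\end{proof}

Recall that a \emph{Rosenthal compactum} is a space homeomorphic to a pointwise compact set of functions of the first Baire class on a Polish space.

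\begin{cor}\label{cor:real}
Let $X$ be a compact Hausdorff space definable in an o-minimal expansion of the real field. Then:
\begin{enumerate}
\item Every continuous real function on $X$ is a uniform limit of continuous definable functions.
\item $X$ is a Rosenthal compactum, of covering dimension at most $\dim X$.
\item If $X$ is perfectly normal, then it has a continuous definable, at most two-to-one map onto a polyhedron. In this case $X$ is either definably homeomorphic to a polyhedron or contains a split interval.
\end{enumerate}
\end{cor}

\begin{proof}
(1) follows from Theorem \ref{thm:functions}(c) and the Stone--Weierstrass theorem.

(2) Let $X\sub\mathbb R^n$, and extend the functions $h(\cdot,y)$ by zero to $\mathbb R^n$. A definable function on $\mathbb R^n$ is continuous on each of finitely many locally closed sets which cover $\mathbb R^n$, and so is of the first Baire class. The polyhedra $P_F$ in the proof of the Main theorem have dimension at most $\dim X$, and a bound on the covering dimension passes to inverse limits of compact spaces.

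(3) A perfectly normal compact space is hereditarily Lindel\"of, so it contains no discrete interval. Apply Theorem \ref{thm:two}.
\end{proof}

\subsection{Example}

By \cite{AGT}, every regular Hausdorff definable topology on a subset of $M$ embeds definably in a Hausdorff, definably compact space. The next example, a definable variant of Mysior's space \cite{Mysior}, shows that this fails in dimension two. It also shows that regularity alone does not provide enough continuous definable functions.

\begin{example}\label{ex:mysior}
Let $X=(M\times[0,1))\cup\{\infty\}$. The points $(a,s)$ with $s>0$ are isolated. The basic neighborhoods of $(a,0)$ are the sets
\[
\{(a,s):0\leq s<t\}\cup\{(a+1+s,s):0<s<t\},\qquad0<t<1,
\]
and those of $\infty$ are the sets $W_c=\{\infty\}\cup\{(a,s):a>c\}$. Basic neighborhoods of distinct points $(a,0)$ and $(b,0)$ have finite intersection, so they are closed. Also $\cl W_{c+2}\sub W_c$. Hence $X$ is Hausdorff and regular.

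Let $f:X\to M$ be continuous and definable. Then $f(a,s)\to f(a,0)$ as $s\to0$, for every $a$. By o-minimality this convergence is locally uniform at all but finitely many $a$. So $f$ is continuous for the affine topology at all but finitely many points $(a,0)$, and
\[
f(a,0)=\lim_{s\to0}f(a+1+s,s)=f(a+1,0)
\]
with finitely many exceptions. By monotonicity $f(a,0)$ is constant for large $a$, with value $f(\infty)$. The set $\{a:f(a,0)\neq f(\infty)\}$ is finite, since otherwise the displayed identity would fail near the right end of its last interval. So no continuous definable function separates $\infty$ from the closed set $X\setminus W_0$. By Theorem \ref{thm:functions}(c), $X$ has no definable embedding in a Hausdorff, definably compact space.
\end{example}

\subsection{Closing comments}

\begin{enumerate}
\item In dimension one, it is shown in \cite{PR} that a regular Hausdorff space is affine as soon as the space itself has finitely many definably connected components. This condition cannot be added to Theorem \ref{thm:affine}: the lexicographic square is Hausdorff, definably compact and definably connected, and it contains a discrete interval.

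\item We used definable compactness to define generic limits, and the field structure already in Fact \ref{fact:basis}. We leave open whether a definable Urysohn lemma holds for every space in which disjoint closed definable sets have disjoint definable neighborhoods, and what remains of the Main theorem over an ordered group.
\end{enumerate}

\end{document}
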